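\documentclass[11pt, letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{xspace}
\usepackage{tikz}
\usetikzlibrary{decorations.pathmorphing}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue!50!black, citecolor=blue!50!black]{hyperref}

\newcommand{\alg}{\ensuremath{\textsc{Alg}}\xspace}
\newcommand{\opt}{\ensuremath{\textsc{Opt}}\xspace}
\newcommand{\dtest}{\ensuremath{\textsc{DepthTest}}\xspace}
\newcommand{\rtest}{\ensuremath{\textsc{RandDepthTest}}\xspace}
\newcommand{\postpone}{\ensuremath{\textsc{Postpone}}\xspace}
\newcommand{\fork}{\ensuremath{\textsc{Fork}}\xspace}
\newcommand{\trap}{\ensuremath{\textsc{Trap}}\xspace}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eul}{\mathrm{e}}
\DeclareMathOperator{\cost}{cost}
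\DeclareMathOperator*{\EE}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{observation}[definition]{Observation}

\tikzset{
  vertex/.style={circle, draw, fill=white, minimum size=4.8mm, inner sep=0pt, font=\small},
  seen/.style={circle, draw, fill=black!18, minimum size=4.8mm, inner sep=0pt, font=\small},
  wavy/.style={thick, decorate, decoration={snake, amplitude=0.5mm, segment length=3mm,
               pre length=2mm, post length=2mm}}
}

\title{Online Exploration of Cactus Graphs:\\ Tight Deterministic Bounds and the Benefit of Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the online graph exploration problem of Kalyanasundaram and Pruhs, an agent has to find a short closed walk through all vertices of a weighted graph whose edges it sees only once it has visited one of their endpoints. The optimal competitive ratio is known for few graph classes. For cactus graphs, in which no two cycles share an edge, the deterministic ratio was known to lie between $2$ and $5/2+\sqrt2\approx 3.91$. For unicyclic graphs, it was known to lie between $2$ and $2.5$.

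We close both gaps: the deterministic competitive ratio is exactly $3$ on cactus graphs and exactly $2$ on unicyclic graphs. We also give a randomized algorithm for cactus graphs with competitive ratio at most $\sqrt{\eul}/(\sqrt{\eul}-1)<2.542$, so randomization provably helps on this class. Our algorithms build on the threshold test that Balig\'acs, H\k{a}z{\l}a, and Volk recently introduced for a single cycle, and on their way of randomizing it. The lower bound of $3$ comes from a recursive adversary that makes the agent pay both for checking whether a long edge can be avoided and for failing to check.
\end{abstract}

\section{Introduction}

Online graph exploration, as defined by Kalyanasundaram and Pruhs~\cite{KP94}, takes place on a connected undirected graph $G=(V,E)$ with weights $w\colon E\to\mathbb{R}_{\ge0}$. An agent is placed on a vertex $s$ and is told nothing about $G$. On its first visit to a vertex, it sees the incident edges, their weights, and the names of their other endpoints. It moves along edges and pays the weight of an edge for each traversal. Its task is to visit every vertex and to end at $s$.

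We write $\alg(G,s)$ for the amount paid by an algorithm \alg, and $\opt(G)$ for the length of a shortest closed walk through all vertices. A deterministic algorithm is \emph{$\rho$-competitive} on a class of graphs if $\alg(G,s)\le\rho\cdot\opt(G)$ for all graphs $G$ in the class and all $s$. For a randomized algorithm, we require this of $\EE[\alg(G,s)]$, where $G$ and $s$ do not depend on the random choices. The \emph{competitive ratio} is the infimum of the admissible values of $\rho$.

Balig\'acs, Coester, and Zbysi\'nski~\cite{BCZ26} have just shown that a constant ratio is achievable on all graphs. The optimal constant is unknown, and exact answers exist only for quite restricted inputs. The deterministic ratio is $1$ on trees, $(1+\sqrt3)/2$ on cycles~\cite{MMO09}, and $2$ on unweighted graphs~\cite{MMO09} and on tadpole graphs, that is, cycles with one attached path~\cite{BFMW20}. The next two classes are \emph{unicyclic graphs}, which contain exactly one cycle, and \emph{cactus graphs}, in which every edge lies on at most one cycle. Fritsch~\cite{Fri21} proved upper bounds of $3$ and $5/2+\sqrt2\approx3.91$ for them, and Kobayashi and Li~\cite{KL24} lowered the first to $5/2$. For both classes, the best lower bound has been the value $2$ inherited from tadpole graphs.

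The central difficulty on these graphs is posed by \emph{heavy} edges, which outweigh the rest of their cycle. An optimal tour never uses such an edge, but the agent cannot recognize one on sight. For the case that $G$ is a single cycle, Balig\'acs, H\k{a}z{\l}a, and Volk~\cite{BHV26} found a simple way of dealing with this. Their algorithm \textsc{HeavyTest} compares the weight of the next edge with a linear function of distances from $s$, and disregards the cost paid so far. Their algorithm \textsc{RandHeavyTest} takes a doubtful edge with a probability that is inversely proportional to the loss it would suffer if the edge were heavy. This gives a ratio below $1.315$, the first advantage of randomization in this model. They suggest richer graph classes as a direction for future work.

In a cactus, the agent faces many boundary edges at a time, and it does not know which pairs of them lie on a common cycle. We show that the test can nevertheless be applied to all pairs at once, by turning it into a priority for each single edge. The resulting algorithm is optimal among deterministic algorithms, and its randomized version is strictly better.

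\subsection{Our results}

We begin with a family of deterministic algorithms $\dtest_r$, where $r\in[0,1]$. The agent always takes the edge to a new vertex that maximizes the depth of its known endpoint minus $r$ times its weight.

\begin{restatable}{theorem}{thmdet}\label{thm:det}
The deterministic algorithm $\dtest_{1/2}$ is $3$-competitive on cactus graphs.
\end{restatable}

Drawing $r$ from a suitable distribution gives the algorithm \rtest.

\begin{restatable}{theorem}{thmrand}\label{thm:rand}
The randomized algorithm \rtest is $\rho^*$-competitive on cactus graphs, where $\rho^*=\frac{\sqrt{\eul}}{\sqrt{\eul}-1}\approx2.5415$.
\end{restatable}

Our most involved result is a lower bound that matches Theorem~\ref{thm:det}.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
No deterministic algorithm is $\rho$-competitive on cactus graphs for any $\rho<3$.
\end{restatable}

Hence the deterministic ratio of cactus graphs is exactly $3$, and randomized algorithms do strictly better. To our knowledge, this is the first such separation in this model for a class other than cycles. The lower bound persists if an additive constant is allowed in the definition of competitiveness, and if weights are required to be positive.

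Finally, we settle the case of one cycle with arbitrary trees attached.

\begin{restatable}{theorem}{thmuni}\label{thm:uni}
The deterministic algorithm \postpone is $2$-competitive on unicyclic graphs. No deterministic algorithm has a smaller competitive ratio on this class.
\end{restatable}

The second sentence is due to Brandt, Foerster, Maurer, and Wattenhofer~\cite[Theorem~1]{BFMW20}, who extended a construction of~\cite{MMO09} to show that, for every $\epsilon\in(0,1)$, no deterministic algorithm is $(2-\epsilon)$-competitive on tadpole graphs with unit weights. This is the only result that we use without proof.

\subsection{Related work}

On general graphs with $n$ vertices, the ratio $\Theta(\log n)$ of the Nearest Neighbor algorithm~\cite{RSL77} was the best guarantee for a long time. This algorithm is no better on trees~\cite{Fri21}, although it is optimal on tadpole graphs~\cite{BFMW20}. In 2026, the general bound dropped first to $O(\log n/\log\log n)$~\cite{Bal26b,Kli26} and then to a constant~\cite{BCZ26}.

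The closest relative of \dtest is the algorithm \textsc{Blocking}~\cite{KP94,MMS12}, a depth-first search that delays an edge as long as a lighter edge to a new vertex is nearby. It is $16$-competitive on planar graphs~\cite{KP94,MMS12} and constant-competitive on each class with an excluded minor~\cite{BDHS26}. Fritsch~\cite{Fri21} obtained his bounds by shrinking the blocking radius so far that heavy edges are sometimes traversed, and by observing that the agent can then come back around the cycle. We use this observation, too. In his analysis, a heavy edge is also charged for a round trip between the cycle and the place where the edge became unblocked. Our priority rule removes this loss.

The deterministic lower bounds for general graphs are $5/2$~\cite{DKM12}, $10/3$~\cite{BDHK21}, and most recently $4$~\cite{Bal26a}. The underlying graphs are planar, but they are not cacti. From this line of work we adopt the plan of building blocks recursively so that a first traversal is expensive, and of then forcing a second traversal. The use of indistinguishable paths at a junction goes back to~\cite{MMO09}.

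\subsection{Outline and overview of techniques}

Section~\ref{sec:algorithms} defines \dtest and \rtest, and Section~\ref{sec:analysis} analyzes them. A potential consisting of the cost plus the current depth shows that each edge leading to a new vertex costs at most $2(1+r)$ times its weight. A heavy edge of weight $b$, on a cycle whose other edges weigh $\ell$, is traversed only if $r\le\ell/b$, and it then causes a loss of at most $b+\ell$. Following~\cite{BHV26}, we make the probability of this event inversely proportional to the loss. In contrast to~\cite{BHV26}, we make one random choice at the start, as in the classical randomized strategy for ski rental~\cite{KMMO94}. Our cost estimate holds for every value of $r$, so we need not track how the agent's knowledge depends on the randomness.

Section~\ref{sec:lower} proves the lower bound. The adversary alternates between two constructions. The first makes the agent leave unvisited vertices behind, unless it pays for a detour. The second presents a long edge, which turns out to be heavy precisely if the agent takes it without first going back. Iterating them drives the cost of a first traversal up to twice the distance covered, and the vertices left behind raise the factor to $3$.

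Section~\ref{sec:unicyclic} treats unicyclic graphs. There we use the test of~\cite{BHV26} to decide which edges a depth-first search should put off.

\section{The algorithms \dtest and \rtest}\label{sec:algorithms}

A vertex is \emph{explored} once it has been visited. A \emph{boundary edge} $e=(u,v)$ joins an explored vertex $u$ to an unexplored vertex $v$. If the agent first reaches $v$ through $e$, then $e$ becomes a \emph{discovery edge}. The discovery edges form a growing tree $T$ with root $s$. The \emph{root path} of an explored vertex $v$ is the path from $s$ to $v$ in $T$, and its weight is the \emph{depth} $D(v)$. We picture $s$ at the top, and we count each vertex among its own descendants.

\begin{definition}[\dtest]
Let $r\in[0,1]$. The \emph{priority} of a boundary edge $e=(u,v)$ is
\[\pi(e)\coloneqq D(u)-r\,w(e).\]
In each step, $\dtest_r$ selects a boundary edge $(u,v)$ of maximum priority, with ties broken by a fixed rule. The agent goes to $u$ on a shortest path through explored vertices and traverses the edge. When no boundary edge is left, it goes to $s$ on a shortest path.
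\end{definition}

The priority of an edge never changes. To see the connection with~\cite{BHV26}, let the agent stand at depth $a$ in front of an edge of weight $b$, and let the only other boundary edge be incident to $s$ and have weight $d$. Up to ties, the agent moves on if and only if $b\le a/r+d$. For $r=1/\sqrt3$, this is the rule of \textsc{HeavyTest}.

\begin{definition}[\rtest]
The algorithm \rtest draws $r\in[0,\sqrt{\eul}-1]$ according to
\[\Pr[r\le x]=\rho^*\cdot\frac{x}{1+x}\qquad\text{for }0\le x\le\sqrt{\eul}-1\]
and then runs $\dtest_r$.
\end{definition}

The right-hand side increases from $0$ to $1$, and $\sqrt{\eul}-1<1$, so the algorithm is well defined.

We need a few facts about a cactus $G$. Let $B$ be the total weight of its bridges. For a cycle $C$, let $b_C$ be the largest weight of an edge of $C$, and let $\ell_C\coloneqq w(C)-b_C$. If $b_C>\ell_C$, we call both $C$ and its edge of weight $b_C$ \emph{heavy}. Otherwise, $C$ is \emph{balanced}.

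\begin{observation}[cf.~\cite{Fri21}]\label{obs:opt}
We have $\opt(G)=2B+\sum_{C\text{ balanced}}w(C)+\sum_{C\text{ heavy}}2\ell_C$.
\end{observation}

\begin{proof}
A closed walk through all vertices uses each edge cut a positive even number of times. Each bridge is a cut, and so is each pair of edges on a common cycle $C$. Hence the walk uses every bridge at least twice, and it either uses all edges of $C$ an odd number of times or uses all but one of them at least twice. It thus pays at least $\min\{w(C),2\ell_C\}$ on $C$. Taking each bridge twice and the cheaper option on each cycle gives a connected Eulerian multigraph, which attains the bound.
\end{proof}

The first explored vertex $z$ of a cycle $C$ is its \emph{top}. Deleting the edges of $C$ leaves one component for each vertex of $C$, and $s$ lies in that of $z$. Therefore all other vertices of $C$ are discovered through edges of $C$. The explored vertices of $C$ form an arc, along which $T$ runs away from $z$. While $C$ is partly explored, it contains exactly two boundary edges. In the end, exactly one edge of $C$ is not a discovery edge. We call it the \emph{omitted} edge of $C$.

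\section{Analysis of \dtest and \rtest}\label{sec:analysis}

In this section, we prove the two upper bounds for cactus graphs.

\thmdet*
\thmrand*

\subsection{Proof strategy}

Both theorems are consequences of one deterministic estimate.

\begin{lemma}\label{lem:master}
For every $r\in[0,1]$, the cost of $\dtest_r$ on a cactus is at most
\[
2(1+r)\Bigl(B+\sum_{C\text{ balanced}}w(C)+\sum_{C\text{ heavy}}\ell_C\Bigr)
+\sum_{\substack{C\text{ heavy}\\ r\le \ell_C/b_C}}(b_C+\ell_C).
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:det} and~\ref{thm:rand}]
Let $r=1/2$. Every cycle in the last sum has $b_C\le2\ell_C$. So the bridges contribute $3B$, a balanced cycle contributes $3w(C)$, and a heavy cycle contributes at most $6\ell_C$. By Observation~\ref{obs:opt}, the total is at most $3\,\opt(G)$.

Now let $r$ be drawn as in \rtest. Since $(\rho^*-1)(\sqrt{\eul}-1)=1$, we have
\[
\EE[r]=\int_0^{\sqrt{\eul}-1}\Bigl(1-\rho^*+\frac{\rho^*}{1+x}\Bigr)\,dx=-1+\frac{\rho^*}{2},
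\]
that is, $\EE[2(1+r)]=\rho^*$. The bound $\Pr[r\le x]\le\rho^*x/(1+x)$ holds for all $x\ge0$. For a heavy cycle $C$, it gives
\[(b_C+\ell_C)\cdot\Pr[r\le\ell_C/b_C]\le\rho^*\ell_C.\]
In expectation, the bridges thus contribute $\rho^*B$, a balanced cycle contributes $\rho^*w(C)$, and a heavy cycle contributes at most $2\rho^*\ell_C$. The total is at most $\rho^*\opt(G)$.
\end{proof}

To prove Lemma~\ref{lem:master}, we compare the agent with a \emph{reference walk} that stays in $T$ and whose length is easy to compute. We then shorten this walk once for each heavy discovery edge.

Fix $r$ and a cactus with $n$ vertices. Let $e_t=(u_t,v_t)$ be the edge selected in step $t\in\{1,\dots,n-1\}$, and let $v_0\coloneqq s$. Step $n$ is the return to $s$.

\subsection{The reference walk and its potential}

We regard each edge as a line segment whose length is its weight, so that interior points of edges of $T$ also have a depth. The \emph{anchor} $p(e)$ of a boundary edge $e=(u,v)$ is the topmost point of depth $\max\{\pi(e),0\}$ on the root path of $u$. Its distance from $u$ along this path is
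\begin{equation}\label{eq:x}
x(e)\coloneqq D(u)-\max\{\pi(e),0\}\le r\,w(e).
\end{equation}

\begin{lemma}\label{lem:anchors}
After step $t$, where $0\le t<n$, the anchors of all boundary edges lie on the root path of $v_t$. If $e,e'$ are boundary edges at this time and $\pi(e')\le\pi(e)$, then $p(e')$ lies at or above $p(e)$.
\end{lemma}

\begin{proof}
The second statement follows from the first, because each anchor is the topmost point of its depth on the root path of $v_t$. The first is clear for $t=0$. Let $t\ge1$, and let $e'$ be a boundary edge after step $t$. If its explored endpoint is $v_t$, there is nothing to show. Otherwise, $e'$ was available in step $t$, so $\pi(e')\le\pi(e_t)$. By induction, $p(e')$ lies at or above $p(e_t)$, which is on the root path of $v_t$.
\end{proof}

In step $t<n$, the reference walk climbs from $v_{t-1}$ to $p(e_t)$, descends to $u_t$, and traverses $e_t$. The climb is possible by Lemma~\ref{lem:anchors}. In step $n$, the walk climbs from $v_{n-1}$ to $s$.

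\begin{lemma}\label{lem:reference}
The reference walk has length $\sum_{t<n}2\bigl(x(e_t)+w(e_t)\bigr)$.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the length of the first $t$ steps plus $D(v_t)$. Then $\Phi_0=0$, and $\Phi_{n-1}$ is the length of the whole walk. Climbing leaves the sum of length and depth unchanged, while descending raises it by twice the distance covered. Hence $\Phi_t-\Phi_{t-1}=2(x(e_t)+w(e_t))$.
\end{proof}

We \emph{charge} the amount $2(x(e)+w(e))\le2(1+r)w(e)$ to each discovery edge $e$.

\subsection{Heavy edges}

The next lemma describes what happens when the agent takes a heavy edge (see Figure~\ref{fig:heavy}).

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.75]
\draw[wavy] (90:2) arc (90:185:2);
\draw[wavy] (90:2) arc (90:25:2);
\draw[dotted, thick] (265:2) arc (265:335:2);
\draw[wavy] (0,3.7) -- (90:2);
\node[seen] at (0,3.7) {$s$};
\node[seen] at (90:2) {$z$};
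\node[seen] (u) at (185:2) {$u$};
\node[seen] (uu) at (25:2) {$u'$};
\node[vertex] (v) at (265:2) {$v$};
\node[vertex] (vv) at (335:2) {$v'$};
\draw[thick, red] (u) -- node[below left, black] {$h$} (v);
\draw[thick, red] (uu) -- node[right, black] {$e'$} (vv);
\node at (138:2.55) {$a$};
\node at (300:2.55) {$Q$};
\end{tikzpicture}
\caption{The cycle $C$ just before its heavy edge $h$ is traversed. The two boundary edges of $C$ are red, and the path $Q$ is unexplored.}
\label{fig:heavy}
\end{figure}

\begin{lemma}\label{lem:heavy}
Let $C$ be a heavy cycle with top $z$, and suppose that its heavy edge $h=(u,v)$ is selected in step $t$. Let $e'=(u',v')$ be the other boundary edge of $C$ just before this step, and let $a\coloneqq D(u)-D(z)$. Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item We have $r\,b_C\le a+r\,w(e')\le\ell_C$.
\item There is a step $t'>t$ before which all vertices of $C$ are explored, and in which the reference walk climbs from $v$ over $h$ to $p(h)$, possibly as part of a longer climb.
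\item The omitted edge of $C$ is $e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $D(u)-r\,b_C=\pi(h)\ge\pi(e')\ge D(z)-r\,w(e')$, which gives the first inequality in (a). The second holds because $r\le1$, and because the tree path from $z$ to $u$ and the edge $e'$ are edge-disjoint parts of $C-h$.

Let $t'$ be the first step after $t$ that explores a vertex which is not a descendant of $v$, and let $t'=n$ if there is none. Step $t'$ starts at a descendant of $v$. If $t'=n$, both assertions in (b) are clear. So let $t'<n$. The vertex $u_{t'}$ is not a descendant of $v$, and it was therefore explored before step $t$. Thus $e_{t'}$ was available in step $t$, and $\pi(e_{t'})\le\pi(h)$. By Lemma~\ref{lem:anchors}, the climb in step $t'$ ends at or above $p(h)$.

Let $Q$ be the path in $C$ from $v$ to $v'$ formed by the vertices that are unexplored before step $t$. Suppose that some vertex of $Q$ is still unexplored before step $t'$. Then $Q$ contains a boundary edge $f$ whose explored endpoint is a descendant of $v$. Since $r\,w(f)\le\ell_C<b_C$, we get
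\[\pi(f)\ge D(u)+b_C-r\,w(f)>D(u)\ge\pi(h)\ge\pi(e_{t'}),\]
contrary to the choice of $e_{t'}$. This proves (b).

In particular, $v'$ is explored in one of the steps $t,\dots,t'-1$. The discovery edge of such a step is $h$ or starts at a descendant of $v$, so it is not $e'$. This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:master}]
Let $C$ be a heavy cycle whose heavy edge $h$ is a discovery edge, and use the notation of Lemma~\ref{lem:heavy}. Let $c$ be the lower of the two points $p(h)$ and $z$ on the root path of $u$. It lies on $C$, at distance $y\coloneqq\min\{x(h),a\}$ above $u$. In step $t'$, the reference walk runs from $v$ over $h$ to $c$, which takes $b_C+y$. We replace this piece by the other arc of $C$ from $v$ to $c$. That arc is explored by then and has length $\ell_C-y$. We deduct the saving from the charge of $h$, which becomes
\[
2\bigl(x(h)+b_C\bigr)-(b_C+y)+(\ell_C-y)=b_C+\ell_C+2\bigl(x(h)-y\bigr)\le b_C+\ell_C+2r\,w(e').
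\]
Here we used $x(h)-y\le\max\{r\,b_C-a,0\}\le r\,w(e')$, which follows from \eqref{eq:x} and Lemma~\ref{lem:heavy}(a). The omitted edge $e'$ is not charged. So the total charge of $C$ is at most
\[
2(1+r)\bigl(\ell_C-w(e')\bigr)+b_C+\ell_C+2r\,w(e')\le2(1+r)\ell_C+b_C+\ell_C,
\]
and we have $r\le\ell_C/b_C$ by Lemma~\ref{lem:heavy}(a).

Different cycles share no edge, so all these replacements can be made simultaneously. In each step $t<n$, the modified walk still leads from $v_{t-1}$ to $u_t$ within the explored subgraph and then traverses $e_t$, and in step $n$ it leads to $s$. As the agent uses shortest paths, its cost is at most the length of the modified walk, which is the sum of all charges. Finally, the bridges are charged at most $2(1+r)B$, a balanced cycle at most $2(1+r)w(C)$, and a heavy cycle whose heavy edge is omitted at most $2(1+r)\ell_C$.
\end{proof}

\section{A lower bound for deterministic algorithms}\label{sec:lower}

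We now show that the ratio of $\dtest_{1/2}$ cannot be improved without randomization.

\thmlower*

We describe an adversary that builds the graph while the agent moves. It may add vertices and edges at any time, provided that the edges at a vertex do not change after the first visit to that vertex. A deterministic algorithm then makes the same moves when it is run on the final graph. All we assume about the agent is that its walk eventually visits all vertices and ends at $s$.

\subsection{Blocks and rays}

A \emph{block} is a cactus $H$ with two distinct vertices, its \emph{entry} and its \emph{exit}, that are joined by a path of bridges of $H$. This path is the \emph{spine}, and $L(H)$ is its weight. Blocks occur as subgraphs of the final graph. Only the entry and the exit may have edges outside $H$, and only the entry may coincide with $s$.

A \emph{strategy} is a rule for building a block against an arbitrary agent. It is started at the first visit to the prescribed entry. By the first visit to the exit, it must have fixed the block $H$ and a number $W(H)\ge1$, called the \emph{budget}. We require that $H$ contains a walk of length at most $W(H)$ that leads from the entry to the exit and visits all vertices of $H$. In particular, $L(H)\le W(H)$. We also require a finite \emph{bound} $\omega$, depending only on the strategy, with $W(H)\le\omega$ and $|V(H)|\le\omega$.

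The construction of a block ends in one of two ways.
\begin{itemize}
\item The block is \emph{completed} when the agent arrives at the exit from within the block. At this moment, and not earlier, the surrounding construction may attach further edges to the exit.
\item Before that, the surrounding construction may \emph{abort} the block. It then fixes $H$ and $W(H)$ by running the strategy against an imaginary agent, which continues the walk of the real one until it reaches the exit. The real agent has not visited the exit, so edges may be attached there. An aborted block never counts as completed.
\end{itemize}

Cut the agent's entire walk at all visits to the entry or the exit of $H$. A piece that runs inside $H$ from one of these two vertices to the other is a \emph{crossing}. Let $k(H)$ be the number of crossings, and let $\cost(H)$ be the total amount paid on edges of $H$. Then $\cost(H)\ge k(H)L(H)$, and the number of traversals of each spine edge has the parity of $k(H)$.

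\begin{definition}
Let $\lambda\in[1,2]$ and $\epsilon\in[0,1)$. A strategy is \emph{$(\lambda,\epsilon)$-hard} if every completed block $H$ that it builds satisfies
\begin{equation}\label{eq:hard}
\cost(H)\ge(3-\epsilon)\,W(H)+\bigl(k(H)+\lambda-4\bigr)L(H),
\end{equation}
whatever the rest of the graph and the walk of the agent are. We call $\lambda$ \emph{attainable} if a $(\lambda,\epsilon)$-hard strategy exists for every $\epsilon\in(0,1)$.
\end{definition}

For $\epsilon=0$, the right-hand side equals $3(W-L)+(\lambda+k-1)L$. The agent thus pays three times the budget off the spine. Per unit of the spine, it pays $\lambda$ for the first crossing and $1$ for each further one. A single edge of weight $1$ with budget $1$ satisfies \eqref{eq:hard} for $\lambda=1$ and $\epsilon=0$. So $1$ is attainable, and our goal is to approach $2$.

A \emph{ray} with \emph{base} $z$ is a sequence of blocks built by one strategy. The first block has entry $z$, and whenever a block is completed, the next one is started at its exit. A ray is \emph{stopped} by aborting its current block or, at the moment a block is completed, by not starting another. The last exit is then the \emph{tip} of the ray. Other edges meet a ray only in its base and its tip. We extend $W$, $L$, and $\cost$ to stopped rays by summing over their blocks.

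\begin{lemma}\label{lem:ray}
Let $R$ be a stopped ray built by a $(\lambda,\epsilon)$-hard strategy with bound $\omega$.
\begin{enumerate}[label=(\alph*)]
\item The numbers $k(H)$ have the same parity for all blocks $H$ of $R$. If exactly one further edge is attached to the tip, the number of its traversals has this parity as well.
\item If each completed block of $R$ is crossed at least $j$ times, and the aborted one at least $j-2$ times, then
\[\cost(R)\ge(3-\epsilon)W(R)+(j+\lambda-4)L(R)-3\omega.\]
The term $3\omega$ can be dropped if no block of $R$ was aborted.
\end{enumerate}
\end{lemma}

\begin{proof}
Two spine edges from consecutive blocks form an edge cut of the final graph. So do the edge at the tip and a spine edge of the last block. A closed walk uses a cut an even number of times, which gives (a). For (b), we sum \eqref{eq:hard} over the completed blocks. For the aborted block $H$, we use $\lambda\le2$ and $W(H)\le\omega$ to get
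\[\cost(H)\ge(j-2)L(H)\ge(3-\epsilon)W(H)+(j+\lambda-4)L(H)-3\omega.\qedhere\]
\end{proof}

\subsection{Leaving vertices behind}

Let $\cS$ be a $(\lambda,\epsilon)$-hard strategy with bound $\omega$, and let $N\ge2$ be large enough that $\epsilon+32/N<1$. Both of our constructions begin with the following \emph{opening}. At the first visit to the entry $z$, we start three rays with base $z$, all built by $\cS$. Let $\Sigma$ be the total budget of their completed blocks. The opening ends as soon as one of two events occurs.
\begin{description}
\item[Return:] $\Sigma\ge N\omega$ and the agent is at $z$.
\item[Escape:] $\Sigma\ge N^2\omega$.
\end{description}
All budgets are at least $1$, so at most $N^2\omega+3$ blocks are started. For this reason, the strategies below have finite bounds. We denote the stopped rays by $R_1,R_2,R_3$ and write $W_i\coloneqq W(R_i)$ and $L_i\coloneqq L(R_i)$. To \emph{tie} two rays means to join both tips to a new vertex $y$ by edges of weight $0$. This creates one new cycle, whose other edges were bridges before.

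After a return, we stop all three rays and number them so that $L_1\ge L_2\ge L_3$. We tie $R_2$ and $R_3$ and make the tip of $R_1$ the exit. The budget $W\coloneqq W_1+W_2+W_3$ is valid, since one can go out along $R_2$, back along $R_3$, and then out along $R_1$. We call the result a \emph{return block}.

\begin{lemma}\label{lem:return}
A completed return block $H$ satisfies
\[\cost(H)\ge(3-\epsilon-9/N)\,W(H)+\bigl(k(H)+2\lambda-4\bigr)L(H).\]
\end{lemma}

\begin{proof}
At the time of the return, each completed block of the three rays has been crossed at least twice, once in each direction. All crossings of $H$ come later, and each of them crosses every block of $R_1$. Put $j_1\coloneqq k(H)$. The agent also still has to get from $z$ to $y$ and back. It therefore passes through all of $R_2$ another $j_2$ times and through all of $R_3$ another $j_3$ times, where $j_2+j_3\ge2$. Lemma~\ref{lem:ray}(b) with $j=j_i+2$ yields
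\[\cost(R_i)\ge(3-\epsilon)W_i+(j_i+\lambda-2)L_i-3\omega\qquad(i=1,2,3).\]
Since $L_1\ge L_2\ge L_3$ and $\lambda\le2$, we have
\[(j_2+\lambda-2)L_2+(j_3+\lambda-2)L_3\ge(\lambda-2)L_2+\lambda L_3\ge(\lambda-2)L_1.\]
We add the three estimates and use $L(H)=L_1$ and $W(H)\ge N\omega$.
\end{proof}

At an escape, the agent has just completed a block on one of the rays, which we call $R_1$. We start no further block on $R_1$, so the agent stands at its tip $u$. We also stop $R_2$ and $R_3$. The agent has not been at $z$ since $\Sigma$ reached $N\omega$. Hence the completed blocks of $R_2$ and $R_3$ have total budget below $N\omega$. This gives $W_2+W_3\le(N+2)\omega\le2N\omega$ and $W_1\ge(N^2-N)\omega\ge N^2\omega/2$, so
\begin{equation}\label{eq:escape}
W_2+W_3\le\frac4N\,W_1\qquad\text{and}\qquad\omega\le\frac1N\,W_1.
\end{equation}

\begin{definition}[\fork]
The strategy $\fork(\cS,N)$ plays the opening. After a return, it builds a return block. After an escape, it ties $R_2$ and $R_3$, makes $u$ the exit, and sets $W\coloneqq W_1+W_2+W_3$. We call the latter an \emph{escape block}.
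\end{definition}

When an escape block is completed, its vertex $y$ is unexplored and can be reached only through its entry. The next lemma shows that this is expensive for an agent that would like to cross each block just once.

\begin{lemma}\label{lem:fork}
The strategy $\fork(\cS,N)$ is $(\lambda,\epsilon')$-hard for $\epsilon'\coloneqq\epsilon+12/N$. Let $\omega'$ be its bound, and let $R$ be a stopped ray built by it whose blocks are crossed an odd number of times. Then
\begin{equation}\label{eq:odd}
\cost(R)\ge(3-\epsilon')W(R)+(2\lambda-3)L(R)-8\omega'.
\end{equation}
\end{lemma}

\begin{proof}
For return blocks, \eqref{eq:hard} follows from Lemma~\ref{lem:return}. In an escape block $H$, each block of $R_1$ is crossed at least $k(H)$ times. By Lemma~\ref{lem:ray}(b) and \eqref{eq:escape},
\[\cost(H)\ge(3-\epsilon)W_1+(k(H)+\lambda-4)L_1\ge(3-\epsilon')W(H)+(k(H)+\lambda-4)L(H).\]

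For the second assertion, call a block $H$ of $R$ \emph{good} if $\cost(H)\ge(3-\epsilon')W(H)+(2\lambda-3)L(H)$. Completed return blocks are good by Lemma~\ref{lem:return}. Completed escape blocks with $k(H)\ge3$ are good because $\lambda-1\ge2\lambda-3$.

We claim that at most one completed escape block of $R$ has $k(H)=1$. Suppose that there are two, $H$ and $H'$, where $H'$ is farther from the base. When $H'$ is completed, both have been crossed once. The agent is at the exit of $H'$ and must visit the entry of $H'$ again, in order to reach the vertex $y$ of $H'$. The part of $R$ from the exit of $H$ to the entry of $H'$ is connected to the rest of the graph only through $H$ and $H'$. So one of these two blocks is crossed a second time, a contradiction.

Counting the aborted block, at most two blocks of $R$ are not good. Each of them misses the required amount by at most $3W(H)+L(H)\le4\omega'$.
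\end{proof}

\subsection{Raising the cost of the first crossing}

We now take for $\cS$ a strategy of the kind provided by Lemma~\ref{lem:fork}. After renaming the parameters, $\cS$ is $(\lambda,\epsilon)$-hard with bound $\omega$, and its rays satisfy \eqref{eq:odd} with $\epsilon$ and $\omega$ in place of $\epsilon'$ and $\omega'$. Let $N$ be as before, and put
\[\beta\coloneqq6-2\lambda,\qquad\lambda^+\coloneqq1+\frac{1+\lambda}{1+\beta}=1+\frac{1+\lambda}{7-2\lambda}\in[1,2].\]

\begin{definition}[\trap]
The strategy $\trap(\cS,N)$ plays the opening. After a return, it builds a return block. At an escape, it attaches to $u$ an edge $h=(u,v)$ of weight $b\coloneqq\beta L_1$ that leads to a new vertex $v$. The agent can leave $R_1$ only through $z$ or $h$, and the strategy waits to see which happens first (see Figure~\ref{fig:trap}).
\begin{enumerate}[label=(\roman*)]
\item If the agent visits $z$ first, the strategy ties $R_2$ and $R_3$, makes $v$ the exit, and sets $W\coloneqq W_1+b+W_2+W_3$.
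\item If the agent traverses $h$ first, the strategy joins $v$ to the tip of $R_2$ by an edge of weight $0$, makes the tip of $R_3$ the exit, and sets $W\coloneqq W_1+L_1+2W_2+W_3$.
\end{enumerate}
\end{definition}

In both cases, the result is a block, and the new edges do not touch previously visited vertices. The budget in (i) is clearly valid. For (ii), walk through $R_1$ and come back along its spine, then walk through $R_2$ to $v$ and back, and finally walk through $R_3$. This avoids $h$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.9]
\begin{scope}
\node[seen] (z) at (0,0) {$z$};
\node[seen] (u) at (2.6,0) {$u$};
\node[vertex] (v) at (5.2,0) {$v$};
\node[vertex] (a) at (0.8,1.5) {};
\node[vertex] (b) at (-0.8,1.5) {};
\node[vertex] (y) at (0,2.4) {$y$};
\draw[wavy] (z) -- node[below=2pt] {$R_1$} (u);
\draw[wavy] (z) -- node[right=2pt] {$R_2$} (a);
\draw[wavy] (z) -- node[left=2pt] {$R_3$} (b);
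\draw[thick, red] (u) -- node[below, black] {$h$} (v);
\draw (a) -- node[above right] {$0$} (y);
\draw (b) -- node[above left] {$0$} (y);
\node at (5.2,0.6) {\small exit};
\node at (2.4,-1.2) {(i)};
\end{scope}
\begin{scope}[xshift=9cm]
\node[seen] (z) at (0,0) {$z$};
\node[seen] (u) at (3.4,0) {$u$};
\node[seen] (v) at (2.2,2.2) {$v$};
\node[vertex] (a) at (0.8,1.5) {};
\node[vertex] (b) at (-0.8,1.5) {};
\draw[wavy] (z) -- node[below=2pt] {$R_1$} (u);
\draw[wavy] (z) -- node[right=2pt] {$R_2$} (a);
\draw[wavy] (z) -- node[left=2pt] {$R_3$} (b);
\draw[thick, red] (u) -- node[right, black] {$h$} (v);
\draw (v) -- node[above] {$0$} (a);
\node at (-0.8,2.1) {\small exit};
\node at (1.5,-1.2) {(ii)};
\end{scope}
\end{tikzpicture}
\caption{The two outcomes of \trap after an escape. The rays $R_2$ and $R_3$ have negligible budget. In (i), the agent went back to $z$ and $h$ joins the spine. In (ii), it took $h$, which the offline walk avoids.}
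\label{fig:trap}
\end{figure}

\begin{lemma}\label{lem:trap}
The strategy $\trap(\cS,N)$ is $(\lambda^+,\epsilon+32/N)$-hard.
\end{lemma}

\begin{proof}
Let $H$ be a completed block, and write $k$, $W$, and $L$ for its parameters. If $H$ is a return block, the claim follows from Lemma~\ref{lem:return} and $2\lambda\ge2\ge\lambda^+$.

\textbf{Case (i): The agent visits $z$ first.} Here $L=L_1+b=(1+\beta)L_1$. When the agent arrives at $z$, it has crossed each block of $R_1$ twice, and all crossings of $H$ are still to come. By Lemma~\ref{lem:ray}(b) with $j=k+2$,
\begin{align*}
\cost(H)&\ge(3-\epsilon)W_1+(k+\lambda-2)L_1+kb\\
&\ge(3-\epsilon)(W_1+b)+kL+(\lambda-2-3\beta)L_1\\
&=(3-\epsilon)(W_1+b)+(k+\lambda^+-4)L,
\end{align*}
where the last line uses $(\lambda^+-4)(1+\beta)=\lambda-2-3\beta$. By \eqref{eq:escape}, we have $(3-\epsilon)(W_1+b)\ge(3-\epsilon-12/N)W$.

\textbf{Case (ii): The agent traverses $h$ first.} Here $L=L_3$, so $\cost(R_3)\ge kL\ge(k+\lambda^+-4)L$. It remains to show that the agent pays at least $(3-\epsilon-32/N)W$ on $R_1$ and $h$. We distinguish the two parities in Lemma~\ref{lem:ray}(a).

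If the blocks of $R_1$ are crossed an odd number of times, then by \eqref{eq:odd} the agent pays at least
\[(3-\epsilon)W_1+(2\lambda-3)L_1-8\omega+\beta L_1=(3-\epsilon)W_1+3L_1-8\omega.\]
Otherwise, each block of $R_1$ is crossed at least twice, and $h$ is traversed at least twice. By Lemma~\ref{lem:ray}(b), the agent then pays at least
\[(3-\epsilon)W_1+(\lambda-2)L_1+2\beta L_1=(3-\epsilon)W_1+(10-3\lambda)L_1\ge(3-\epsilon)W_1+3L_1.\]
In both cases, it pays at least $(3-\epsilon)(W_1+L_1)-8\omega$. By \eqref{eq:escape}, we have $3(2W_2+W_3)\le24W/N$ and $8\omega\le8W/N$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:fork} and~\ref{lem:trap}, if $\lambda$ is attainable, then so is $\lambda^+$. A calculation shows that $\lambda=2-\frac{3}{3+2i}$ gives $\lambda^+=2-\frac{3}{3+2(i+1)}$. Since $1$ is attainable, there are attainable values arbitrarily close to $2$.

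Given $\rho<3$, choose an attainable $\lambda$, a number $\epsilon\in(0,1)$, and an integer $N$ with
\[c\coloneqq1+\lambda-\epsilon-16/N>\rho.\]
By Lemma~\ref{lem:fork}, there is a $(\lambda,\epsilon)$-hard strategy with some bound $\omega$ whose rays satisfy \eqref{eq:odd} with $\epsilon$ and $\omega$. We use it to build two rays $R_1,R_2$ with base $s$. As soon as their completed blocks have total budget at least $N\omega$, we abort the current block of each ray and tie the two rays. The resulting graph $G$ is a cactus, and $\opt(G)\le W\coloneqq W(R_1)+W(R_2)$.

Let $R$ be one of the two rays. If its blocks are crossed an even number of times, each completed block is crossed at least twice, and Lemma~\ref{lem:ray}(b) applies with $j=2$. Otherwise, \eqref{eq:odd} applies. Since $2\lambda-3\ge\lambda-2$, we get in both cases
\[\cost(R)\ge(3-\epsilon)W(R)+(\lambda-2)L(R)-8\omega\ge(1+\lambda-\epsilon)W(R)-8\omega.\]
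We add these two bounds and use $W\ge N\omega$ to obtain $\alg(G,s)\ge cW>\rho\cdot\opt(G)$.
\end{proof}

\paragraph{Comment on additive constants and zero weights.}
The proof gives $\alg(G,s)-\rho\cdot\opt(G)\ge(c-\rho)W$, which grows without bound with $N$. Additive constants therefore do not help. The adversary may also give weight $\eta>0$ to the edges of weight $0$, while still treating them as having weight $0$ in its decisions. The bound on the agent's cost remains valid, and the bound on $\opt(G)$ grows by $O(\eta)$, since the number of vertices is bounded independently of $\eta$.

\section{An optimal algorithm for unicyclic graphs}\label{sec:unicyclic}

The adversary of Section~\ref{sec:lower} needs many cycles, since it punishes every unchecked long edge anew. With a single cycle, the agent can be wrong only once, and it can afford to check less often.

\thmuni*

As noted in the introduction, only the upper bound has to be proved. The algorithm is a depth-first search that applies the test $b\le a+d$ from~\cite{BHV26} to each edge. Here $b$ is the weight of the edge, $a$ is its depth, and $d$ is the distance from $s$ to the far end of the edge that failed the test last.

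\begin{definition}[\postpone]
Each boundary edge is \emph{active} when it is first seen and may later be \emph{postponed}. Initially, $d=0$. \emph{Stage~1} lasts as long as the explored vertices induce a tree. In this stage, the agent moves within $T$ and repeats the following.
\begin{enumerate}[label=(\arabic*)]
\item If there is an active edge, select one, $e=(u,v)$, for which $u$ was explored last. If $w(e)\le D(u)+d$, go to $u$ and traverse $e$. Otherwise, postpone $e$ and set $d\coloneqq D(u)+w(e)$, without moving.
\item If there are at least two boundary edges and all are postponed, go to the one that was postponed first and traverse it.
\item If there is only one boundary edge and it is postponed, go to it and traverse it. Run the algorithm afresh from the new vertex, ignoring the edge just traversed. Then go to $s$ and terminate.
\end{enumerate}
\emph{Stage~2} begins when the last vertex $v^*$ of the cycle $C$ is explored. Let $o$ be the omitted edge of $C$. The agent performs a depth-first traversal of the spanning tree $G-o$ that starts at $v^*$ and ends at $s$. This traversal uses the edges on the root path of $v^*$ once and all others twice. If $C$ has a heavy edge other than $o$, the agent bypasses it along the rest of $C$.
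\end{definition}

Let $f_1,f_2,\dots$ be the postponed edges in the order of their postponement, not counting the fresh run in rule (3). Let $w_i$ be the weight of $f_i$, and let $a_i$ be the depth of its explored endpoint. Rule (1) gives $w_1>a_1$ and $w_i>a_i+a_{i-1}+w_{i-1}$. So the weights $w_i$ increase, and by induction
\begin{equation}\label{eq:growth}
w_i\ge a_i+2\sum_{j<i}a_j.
\end{equation}
We say that an edge traversed by rule (2) or (3) is \emph{resumed}. Edges are resumed in the order $f_1,f_2,\dots$. At any time in Stage~1, let $P$ be the root path of the agent's position, and let $X\coloneqq2\sum_j a_j$, where the sum runs over the edges resumed so far.

\begin{lemma}\label{lem:stage1}
After each traversal of a boundary edge in Stage~1, all active edges have their explored endpoint on $P$, and the cost so far is at most
\[2w(T)-w(P)+X\le2w(T).\]
\end{lemma}

\begin{proof}
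The first assertion holds by induction. Rule (1) selects an active edge that is lowest on $P$, and rules (2) and (3) apply only when no edge is active. In particular, the agent only climbs before a traversal by rule (1), and it descends by at most $a_j$ before it resumes $f_j$. Its total descent is thus at most $w(T)+X/2$. Its total ascent is smaller than its total descent by $w(P)$. This gives the first bound.

For the second, we show $X\le w(P)$. This is clear if no edge has been resumed. Otherwise, let $f_j$ be the edge resumed last. No other edge was active at that time, so all later discovery edges lie below $f_j$, and $f_j$ is on $P$. By \eqref{eq:growth}, we get $X=2\sum_{i\le j}a_i\le a_j+w_j\le w(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
We use induction on the number of vertices. Suppose first that rule (3) is applied, and consider the tree $T$ just after the traversal. Before it, the explored vertices induced a tree with one boundary edge. So all edges of $T$ are bridges, the fresh run takes place on a smaller unicyclic graph $G'$, and $\opt(G)=2w(T)+\opt(G')$. By Lemma~\ref{lem:stage1}, the agent pays at most $3w(T)$ outside $G'$, including its final return. The claim follows from the induction hypothesis.

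From now on, assume that rule (3) is never applied, and let $T$, $P$, and $X$ refer to the end of Stage~1. Let $z$ be the top of $C$, write $o=(u',v^*)$, and abbreviate $b=b_C$ and $\ell=\ell_C$. The path $P$ consists of bridges of total weight $D(z)$, followed by an arc of $C$ from $z$ to $v^*$. The other edges of $T$ are those of the arc $A$ of $C$ from $z$ to $u'$, which may be empty, and a set $F$ of bridges.

If $A$ has an edge, then $u'$ is not on $P$. In this case, $o$ cannot have been active when the last edge of Stage~1 was selected, because at that time all active edges started on the root path of the selected edge's explored endpoint. So $o$ was postponed, and $w(o)>D(u')$. In any case,
\begin{equation}\label{eq:arc}
w(A)\le w(o).
\end{equation}

Let $\gamma\coloneqq b-\ell$ if $C$ has a heavy edge other than $o$, and $\gamma\coloneqq0$ otherwise. Stage~2 costs at most $2(w(C)+B-w(o))-w(P)-\gamma$. By Lemma~\ref{lem:stage1}, Stage~1 costs at most $w(P)+2w(A)+2w(F)+X$. Hence
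\begin{equation}\label{eq:total}
\alg(G,s)\le2w(C)+2B-2w(o)+2w(A)+2w(F)+X-\gamma.
\end{equation}

Let $\tau$ be a moment in Stage~1 after which no edge is resumed, and let $f_m$ be the last edge postponed before $\tau$. Rule (2) never takes the most recently postponed edge, so $f_m$ is not resumed at all. Thus $f_m$ is either $o$ or a bridge outside $T$, and \eqref{eq:growth} gives
\begin{equation}\label{eq:X}
X\le2\sum_{j<m}a_j\le w_m-a_m.
\end{equation}
If no edge is postponed before $\tau$, then $X=0$. We then put $a_m=w_m=0$ and treat $f_m$ as a bridge of weight $0$.

\textbf{Case 1: $C$ is balanced.} Let $\tau$ be the end of Stage~1. If $f_m$ is a bridge, then $2w(F)+X\le2w(F)+w_m\le2B$, and $2w(A)\le2w(o)$ by \eqref{eq:arc}. If $f_m=o$, then $w(A)\le a_m\le w_m$. So \eqref{eq:X} gives $2w(A)+X\le a_m+w_m\le2w(o)$, and clearly $2w(F)\le2B$. Either way, \eqref{eq:total} yields $\alg(G,s)\le2w(C)+4B=2\,\opt(G)$.

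\textbf{Case 2: $o$ is heavy.} Then $\opt(G)=2w(G-o)$. Stage~1 costs at most $2w(T)\le\opt(G)$ by Lemma~\ref{lem:stage1}, and Stage~2 costs at most $\opt(G)$ as well.

\textbf{Case 3: $C$ has a heavy edge $h=(u,v)$ in $T$.} If $h$ had been resumed by rule (2), the other boundary edge of $C$ would have been postponed later than $h$ and would therefore weigh more, which is impossible. So $h$ was traversed by rule (1). Let $\tau$ be the moment of this traversal.

An edge of $C$ that starts at a descendant of $v$ has weight less than $b\le D(v)$, so it is never postponed. From $\tau$ until the end of Stage~1, one such edge is always a boundary edge. Hence no edge is resumed after $\tau$, and \eqref{eq:X} applies. Moreover, $h$ is not in $A$, since otherwise $w(o)>D(u')\ge b$. So $h$ lies on $P$, and the arc from $z$ to $u$, the arc $A$, and $o$ are edge-disjoint parts of $C-h$. This shows $D(u)\le D(z)+\ell-w(A)-w(o)$.

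The test passed by $h$ was $b\le D(u)+a_m+w_m$. Together with \eqref{eq:X}, it gives
\[b+X\le D(u)+2w_m\le D(z)+\ell-w(A)-w(o)+2w_m.\]
We insert this into \eqref{eq:total}, using $w(C)=b+\ell$ and $\gamma=b-\ell$, and obtain
\[\alg(G,s)\le4\ell+2B+\bigl(D(z)+2w(F)+2w_m+w(A)-3w(o)\bigr).\]
If $f_m$ is a bridge, then $D(z)$, $w(F)$, and $w_m$ are the weights of disjoint sets of bridges, and $w(A)\le3w(o)$ by \eqref{eq:arc}. If $f_m=o$, then $2w_m+w(A)\le3w(o)$ by \eqref{eq:arc}, and $D(z)+2w(F)\le2B$. In both cases, the bracket is at most $2B$. Thus $\alg(G,s)\le4\ell+4B=2\,\opt(G)$.
\end{proof}

\section{Concluding remarks}

We have determined the deterministic competitive ratios of unicyclic graphs and cactus graphs, and we have shown that randomization breaks the deterministic bound on the latter.

The randomized ratio of cactus graphs remains undetermined. Our upper bound is $\rho^*\approx2.5415$, and we prove no lower bound beyond the value $1.115$ that~\cite{BHV26} gives for cycles. The adversary of Section~\ref{sec:lower} decides which ray continues the spine only after watching the agent, so the construction does not carry over directly. It is also open whether a randomized algorithm can beat $2$ on unicyclic graphs.

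Our analysis uses the cactus structure in two places: the competitor of a heavy edge starts at a descendant of the top of their common cycle, and the shortcuts for different cycles do not overlap. It would be interesting to find a priority rule that copes with cycles sharing edges. Outerplanar graphs are a natural next case, and Theorem~\ref{thm:lower} gives a deterministic lower bound of $3$ for them.

\end{document}
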